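\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\numberwithin{equation}{section}

\title[Sharp asymptotics for Monte Carlo integration]{Sharp asymptotics for Monte Carlo integration of H\"older and Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Since Bakhvalov's work of 1959, the least error of a Monte Carlo method that integrates functions of smoothness $s$ in $d$ variables from $n$ values has been known to be of order $n^{-s/d-1/2}$. We prove that it is asymptotic to a constant multiple of this rate, for H\"older classes with $0<s<1$ and for periodic Sobolev classes $H^s$ with any $s>0$. All algorithms compete, including adaptive and nonlinear ones, and the constant is the same whether the number of nodes is bounded surely or on average. Unbiased algorithms attain it on H\"older classes, and linear ones attain it on Sobolev classes. For functions with bounded derivatives of a given order, Lipschitz functions among them, we prove that the constant exists for non-adaptive algorithms.

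\tableofcontents

\section{Introduction}

Let $Q=[0,1]^d$ and let $F$ be a class of functions on $Q$. We are interested in the least worst-case root mean square error $e_n(F)$ with which a randomized algorithm can compute
\[
I(f)=\int_Qf(x)\,dx,\qquad f\in F,
\]
from $n$ values of $f$. If $F$ is a H\"older ball of smoothness $s$, Bakhvalov's theorem \cite{Bakh59} states that
\begin{equation}\label{eq:bakh}
c\,n^{-s/d-1/2}\,\le\, e_n(F)\,\le\, C\,n^{-s/d-1/2}.
\end{equation}
Many methods achieve this order, so that they differ only through their constants. The question addressed here is whether there is a best constant, that is, whether $n^{s/d+1/2}e_n(F)$ converges. To our knowledge this has not been established for any of the classes below, even for $d=1$.

\medskip
The closest earlier results are the following.
\begin{enumerate}[(i)]
\item For \emph{deterministic} quadrature on H\"older classes with $s\le1$, the problem reduces to optimal quantization, and the asymptotic constant exists by work of Chernaya \cite{Chernaya} and Gruber \cite{Gruber}.
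\item For \emph{randomized} quadrature \emph{without smoothness}, Math\'e \cite{Mathe} found the exact optimal error $1/(1+\sqrt n)$ on bounded functions.
\item For \emph{randomized} quadrature of \emph{smooth} functions, the order in \eqref{eq:bakh} is attained by stratified rules \cite{Bakh59,Haber}, and it remains valid on Sobolev balls; see Novak \cite{Novak88,Novak16} and Ullrich \cite{Ullrich}. Kunsch and Rudolf \cite{KR} and Kunsch \cite{Kunsch} determined the dependence on the confidence level. All these upper and lower bounds match only up to constant factors.
\item In nonparametric statistics, Pinsker \cite{Pinsker} showed that linear estimators attain the exact asymptotic minimax risk on Sobolev ellipsoids. There the observations are given, whereas here the algorithm chooses them.
\end{enumerate}

\medskip
We prove convergence for H\"older classes with $s<1$ (Theorem~\ref{th:hol}) and for Sobolev classes (Theorem~\ref{th:sob}). The natural attempt is to cut $Q$ into many small cubes and to run a good algorithm in each. It meets two obstacles. The first is that the biases of the small algorithms add up much faster than their fluctuations. In Lemma~\ref{lem:one} we therefore argue in the opposite direction, and extract from an algorithm for many cubes an algorithm for one cube whose bias is under control. This combines a direct sum argument, as in query complexity \cite{JKS}, with the use of the Cram\'er--Rao identity for minimax problems due to Hodges and Lehmann \cite{HL}.

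The second obstacle is adaptivity. The extracted algorithm may spend much of its budget on very rare and very long runs that read fine details of the integrand, and it is then useless under a fixed budget. To prevent this, Proposition~\ref{prop:sim} replaces the integrand by a random function whose law depends on finitely many of its values. This function has almost the same H\"older constant, and it can be queried adaptively, with the exact law, at an average price of $1+\e$ values per query. Its construction uses random partitions of unity, in the spirit of \cite{LN}, and the squeeze method of random variate generation \cite{Devroye}. The remaining bias can then be removed by a rare exact computation, as in \cite{McLeish}.

This construction requires $s<1$. For integer smoothness we obtain convergence within the class of non-adaptive algorithms (Theorem~\ref{th:lip}). The adaptive problem on H\"older classes with $s\ge1$ is not settled here, and none of the constants is obtained in closed form.

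\medskip
Section~\ref{sec:main} contains the statements. The three theorems are proved in Sections~\ref{sec:hol}, \ref{sec:sob} and \ref{sec:lip}, and two elementary multiscale estimates are deferred to the appendix.

\section{Main results}\label{sec:main}

An \emph{algorithm} draws a random seed and then evaluates $f$ at nodes $x_1,x_2,\dots$ in $Q$. Each node, and the decision to stop, is a measurable function of the seed and of the values already seen. The number $N(f)$ of nodes is almost surely finite, and the output $A(f)$ is a measurable function of the seed and the values. The algorithm is \emph{non-adaptive} if the nodes and their number depend only on the seed. It is \emph{linear} if moreover $A(f)=\sum_ic_if(x_i)$, with weights depending only on the seed. It is \emph{unbiased} on $F$ if $\E A(f)=I(f)$ for all $f\in F$. Its error on $F$ is
\[
\sup_{f\in F}\big(\E\,|A(f)-I(f)|^2\big)^{1/2}.
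\]
We write $e_n(F)$ for the infimum of the error over algorithms with at most $n$ nodes, and $e_n^{\rm non}(F)$, $e_n^{\rm lin}(F)$ for the infima over those that are non-adaptive, respectively linear. We write $\bar e_n(F)$ for the infimum under the weaker constraint $\sup_{f\in F}\E N(f)\le n$, and $\bar e_n^{\,\rm unb}(F)$ for the same infimum over unbiased algorithms. For smoothness $s$ we set
\[
\alpha:=1+\frac{2s}d,
\]
so that the order in \eqref{eq:bakh} is $n^{-\alpha/2}$.

\subsection{H\"older functions}

Let $0<s<1$, let $|\cdot|$ be any of the $\ell^p$ norms on $\R^d$, and set $[f]:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^s$. Define
\[
\Hc:=\{f:Q\to\R\,:\,[f]\le1\},\qquad \Hc_0:=\{f\in\Hc\,:\,|f|\le\tfrac12\dist(\cdot,\partial Q)^s\}.
\]

\begin{theor}[H\"older classes]\label{th:hol}
There is $\kappa_\Hc\in(0,\infty)$ such that, for every class $F$ with $\Hc_0\subset F\subset\Hc$,
\[
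\lim_{n\to\infty}n^{\alpha/2}e_n(F)=\lim_{n\to\infty}n^{\alpha/2}\bar e_n(F)=\kappa_\Hc.
\]
This constant is characterized by
\begin{equation}\label{eq:inf}
\kappa_\Hc=\inf_{n\ge1}n^{\alpha/2}\bar e_n^{\,\rm unb}(\Hc)=\lim_{n\to\infty}n^{\alpha/2}\bar e_n^{\,\rm unb}(\Hc).
\end{equation}
\end{theor}

We note two consequences.
\begin{itemize}
\item Free, periodic and zero boundary conditions lead to the same constant.
\item Allowing a bias gains nothing at leading order. For unbiased algorithms on $\Hc$, the lower bound $\kappa_\Hc n^{-\alpha/2}$ holds for every $n$.
\end{itemize}

\subsection{Sobolev functions}

Let $s>0$ and $\T^d=\R^d/\Z^d$. With $\langle\xi\rangle^2:=1+4\pi^2\sum_i\xi_i^2$, define
\[
\|f\|^2:=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2s}|\hat f(\xi)|^2,\qquad\Sc:=\{f\in C(\T^d)\,:\,\|f\|\le1\}.
\]
Let $\mathcal R_n$ be the set of random finitely supported signed measures $\nu$ on $\T^d$ that take finitely many values and have at most $n$ atoms on average. Their normalized power spectrum is
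\[
\rho_\nu(\xi):=\langle\xi\rangle^{-2s}\,\E\,|\hat\nu(\xi)-\mathbf 1_{\xi=0}|^2.
\]

\begin{theor}[Sobolev classes]\label{th:sob}
There is $\kappa_\Sc\in(0,\infty)$ such that
\[
\lim_{n\to\infty}n^{\alpha/2}e_n(\Sc)=\lim_{n\to\infty}n^{\alpha/2}\bar e_n(\Sc)=\lim_{n\to\infty}n^{\alpha/2}e^{\rm lin}_n(\Sc)=\kappa_\Sc,
\]
and
\begin{equation}\label{eq:spec}
\kappa_\Sc^2=\lim_{n\to\infty}n^\alpha\inf_{\nu\in\mathcal R_n}\sup_{\xi\in\Z^d}\rho_\nu(\xi).
\end{equation}
\end{theor}

Thus neither adaptivity nor nonlinearity improves the constant on $\Sc$. As an example take $d=s=1$. Following the idea of \cite{Bakh61}, use $j$ equispaced nodes with equal weights, where $j\in\{1,\dots,L\}$ has probability proportional to $j^2$. Then $\rho_\nu\le3\zeta(2)/(4\pi^2L^3)$, and the mean number of nodes is asymptotic to $3L/4$. Hence $\kappa_\Sc^2\le27/512$, which is below the value $1/12$ given by stratified sampling on equal intervals.

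\subsection{Functions with bounded derivatives}

Let $s=r\ge1$ be an integer, fix any norm on symmetric $r$-tensors, and set $\Wc:=\{f\in W^{r,\infty}(Q):|\nabla^rf|\le1\text{ a.e.}\}$.

\begin{theor}[Bounded derivatives]\label{th:lip}
The sequence $n^{\alpha/2}e_n^{\rm non}(\Wc)$ converges to a limit in $(0,\infty)$.
\end{theor}

In the three theorems, finiteness and positivity of the limits follow from the known orders \cite{Bakh59,Novak88,Ullrich}. We only have to prove convergence and the formulas.

\section{Proof for H\"older functions}\label{sec:hol}

\subsection{Preliminaries}

Cut $Q$ into $k=K^d$ equal cubes and set $f_j(x):=K^sf((j+x)/K)$ for $j\in\{0,\dots,K-1\}^d$. Then $I(f)=K^{-s-d}\sum_jI(f_j)$, and $f\in\Hc$ implies $f_j\in\Hc$. Independent estimates of the $I(f_j)$, with variances $v_j$ and biases at most $\beta$, give an estimate of $I(f)$ with mean square error at most
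\begin{equation}\label{eq:scale}
k^{-\alpha}\Big(\frac1k\sum_jv_j+k\beta^2\Big).
\end{equation}
Conversely, arbitrary $f_j\in\Hc_0$ define a function $f\in\Hc_0$. Indeed, if $x,y$ lie in different cubes, then $|f(x)|$ and $|f(y)|$ are both at most $\frac12|x-y|^s$.

We use Fan's minimax theorem \cite{Fan} in the following form. Let $X$ be a compact convex subset of a locally convex space, and let $(\Phi_A)_A$ be a family of continuous affine functions on $X$ such that every convex combination of two members dominates some member. Then $\inf_A\max_X\Phi_A=\max_X\inf_A\Phi_A$. In particular, let $\mathcal D$ be a compact metric space, and let $X$ consist of the pairs of measures $(\mu,\varphi\mu)$ with $\mu$ a probability measure on $\mathcal D$ and $|\varphi|\le M$. For $R_A,\beta_A\in C(\mathcal D)$, under the same convexity hypothesis,
\begin{equation}\label{eq:fan}
\inf_A\max_{\mathcal D}\big(R_A+2M|\beta_A|\big)=\max_{\mu,\varphi}\,\inf_A\int_{\mathcal D}(R_A+2\varphi\beta_A)\,d\mu.
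\end{equation}

We also use the following \emph{squeeze}. Suppose that an unknown quantity $D$ satisfies $|D-D_0|\le t'$ with $D_0$ known, and that $U$ is uniform on $[-t,t]$, $t>t'$, and independent of all other variables. Given those variables, $D+U$ falls in $[D_0-t+t',D_0+t-t']$ with probability $1-t'/t$, and it is then uniform on this interval. We can therefore generate $D+U$ by tossing a coin with failure probability $t'/t$. On success we draw from this interval, without looking at $D$. On failure we determine $D$ and draw from the rest of $[D-t,D+t]$. Neither the coin nor the value drawn on success carries information on the other variables.

\subsection{From many cubes to one cube}

The next lemma bounds the right-hand side of \eqref{eq:fan}. The variable $\varphi$ is a Lagrange multiplier for the bias, and it is hidden from the algorithm.

\begin{lem}[Reduction to one cube]\label{lem:one}
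Let $\Kc\subset C(Q)$ be compact and let $m,v,M>0$. Assume that an algorithm approximates $\sum_{j\le k}I(g_j)$, for all $g_1,\dots,g_k\in\Kc$, with mean square error at most $kv$, using at most $km$ values on average. Then for every random pair $(g,\varphi)$ in $\Kc\times[-M,M]$ there is an algorithm with bounded output such that
\[
\E N(g)\le m+o(1),\qquad\E\big[(A(g)-I(g))^2+2\varphi\,(A(g)-I(g))\big]\le v+o(1)
\]
as $k\to\infty$, uniformly in the law of $(g,\varphi)$. If the given algorithm is non-adaptive, so is $A$, and its nodes are those assigned to $g_j$ for a uniformly random index $j$.
\end{lem}

\begin{proof}
The second expectation equals $\E(A-I(g)+\varphi)^2-\E\varphi^2$. Since a constant can be subtracted from the output and $\E\varphi^2\ge\Var\varphi$, we may assume that $\E\varphi=0$ and $|\varphi|\le2M$.

\step1 Choice of a tilted law.

Let $P$ be the law of $(g,\varphi)$. For $0\le\theta\le k^{-1/4}$ and $k$ large, set $P_\theta:=(1+\theta\varphi)P$ and $\varphi^\theta:=\varphi/(1+\theta\varphi)$, so that $\varphi^\theta$ is centered under $P_\theta$. Draw $k$ independent pairs $(g_j,\varphi_j)$ from $P_\theta$, and let $\mathcal E$ be the output of the given algorithm minus $\sum_jI(g_j)$. The polynomial $\theta\mapsto\E_\theta\mathcal E$ is bounded by $\sqrt{kv}$ in absolute value, and its derivative is $\E_\theta[\mathcal E\sum_j\varphi^\theta_j]$. By the mean value theorem we may fix $\theta$ at which this derivative is at most $2k^{3/4}\sqrt v$. Then
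\begin{equation}\label{eq:tilt}
\E_\theta\Big(\mathcal E+\sum_j\varphi_j^\theta\Big)^2\le k\big(v+\E\varphi^2+o(1)\big).
\end{equation}
The left-hand side is the mean square error of the output as an estimate of $\sum_j\tau_j$, where $\tau_j:=I(g_j)-\varphi_j^\theta$.

\step2 Direct sum argument.

Let $\mathcal F$ be generated by the seed and the observed values. The $k$ pairs are conditionally independent given $\mathcal F$. This follows by induction on the queries, since each query observes a function of a single pair, chosen from the past. The left-hand side of \eqref{eq:tilt} is therefore at least $\sum_j\E_\theta\Var(\tau_j|\mathcal F)$.

Define $A$ as follows. Choose $j$ uniformly, put the input in position $j$, draw the other pairs from $P_\theta$ as part of the seed, run the given algorithm, and return a bounded version of $\E_\theta[\tau_j|\mathcal F]$. If the input pair has law $P_\theta$, then $A$ uses at most $m$ values on average, and it estimates $I(g)-\varphi^\theta$ with mean square error at most $v+\E\varphi^2+o(1)$. As $P\le(1+o(1))P_\theta$ and $\varphi^\theta-\varphi\to0$ uniformly, the conclusion follows.
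\end{proof}

\subsection{A finitely determined substitute for the integrand}

Let $0<w\le1$. Call $(\psi_{\delta,z})_{z\in\delta\Z^d}$ a \emph{$w$-partition at scale $\delta$} if these functions are non-negative with sum $1$, vanish for $|x-z|_\infty\ge\delta$, and have Lipschitz constants at most $C_d/(w\delta)$. Given such partitions at scales $\delta_1,\dots,\delta_B$ with $\delta_{b+1}\le\delta_b/2$, set
\[
Jh:=\frac1B\sum_{b=1}^B\sum_zh(z)\psi_{\delta_b,z}.
\]
By Lemma~\ref{lem:avg}, every $h:\R^d\to\R$ with $[h]\le1$ satisfies
\begin{equation}\label{eq:avg}
\max\big([Jh],[h-Jh]\big)\le1+\frac C{wB},\qquad\|h-Jh\|_\infty\le C\delta_1^s.
\end{equation}
An exact evaluation of $Jh$ requires about $B$ values of $h$. We now add noise in such a way that about one value suffices.

\begin{prop}[Exact simulation]\label{prop:sim}
For every $\e\in(0,1)$ there is an integer $B$ with the following property. For every $\eta>0$ there are a finite set $\Gamma\subset[-1,2]^d$ and, for each $h:\R^d\to\R$ with $[h]\le1$, a random function $G$ on $Q$ such that:
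\begin{enumerate}[(i)]
\item $[G]\le1+\e$ and $|G-h|\le\eta$ on $Q$.
\item The law of $G$ depends only on $h|_\Gamma$, continuously in total variation. For each $x$, $\E G(x)$ is a known linear combination of at most $2^dB$ values of $h$.
\item For every algorithm $A$ with a bounded number of nodes, there is an algorithm with access to $h$, also with a bounded number of nodes, whose output has the law of $A(G)$ and which uses at most $(1+\e)\E N(G)$ values on average.
\end{enumerate}
\end{prop}

\begin{proof}
Apart from H\"older seminorms, distances are taken in $\ell^\infty$, and $C$ depends only on $d,s$.

\step1 Construction of $G$.

Let $w\in(0,\frac14)$, $\gamma,\delta_0\in(0,1)$ and integers $\Lambda\ge2$, $B\ge1/\gamma$ be parameters. Each \emph{level} $b\in\{1,\dots,B\}$ has two scales,
\[
\delta_b:=\delta_0\Lambda^{-2b},\qquad\Delta_b:=\Lambda\delta_b.
\]
For each of these $2B$ scales $\delta$ and each $z\in\delta\Z^d$, draw a radius $\varrho=\varrho_{\delta,z}$ uniformly from $[\frac12,\frac34]$. Let $\phi_{\delta,z}(x)$ equal $1$ for $|x-z|_\infty\le\varrho\delta$, vanish for $|x-z|_\infty\ge(\varrho+w)\delta$, and be affine in $|x-z|_\infty$ in between. Then $\psi_{\delta,z}:=\phi_{\delta,z}/\sum_{z'}\phi_{\delta,z'}$ is a $w$-partition. Define $G:=\sum_bG_b$, with
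\[
G_b:=\sum_{z\in\delta_b\Z^d}Y_{b,z}\psi_{\delta_b,z}+\sum_{z\in\Delta_b\Z^d}Z_{b,z}\psi_{\Delta_b,z}.
\]
Here $Y_{b,z}-h(z)/B$ is uniform on $[-\gamma\delta_b^s,\gamma\delta_b^s]$, $Z_{b,z}$ is uniform on $[-\gamma\Delta_b^s,\gamma\Delta_b^s]$, and all variables are independent. Only finitely many of them affect $G$ on $Q$, and (ii) follows.

The increments of $G-Jh$ over a distance $t$ are at most
\[
C\gamma\sum_\delta\delta^s\min\Big(1,\frac t{w\delta}\Big)\le C\gamma w^{-s}t^s.
\]
We take $\gamma:=c\,\e w^s$ with $c=c(d,s)$ small. By \eqref{eq:avg}, $[G]\le1+\e$ for $B$ large. Also $|G-h|\le C\delta_0^s$, so (i) holds for $\delta_0$ small. No other parameter will depend on $\delta_0$.

\step2 The simulation.

The simulator draws all radii in advance. For each node $x$ of $A$ it evaluates $h(x)$ once, and then generates $G_b(x)$ for each level $b$. Say that a variable $Y$ or $Z$ \emph{acts} at $x$ if its function $\psi$ does not vanish there.

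To \emph{read} a variable $Y_{b,z}$ that acts at a node $x$ means to generate it, unless this was done before. We do so by the squeeze, with $D=h(z)/B$ and $D_0=h(x)/B$. This requires the value $h(z)$ with probability at most $C/(\gamma B)$, independently of the past.

At level $b$, call a node $x$ \emph{fresh} if no earlier node lies within $4\Delta_b$ of it. Call it \emph{flat} if all the functions $\psi$ of scales $\delta_b$ and $\Delta_b$ are constant within distance $w\delta_b$ of $x$. There are three cases.
\begin{enumerate}[(a)]
\item The node $x$ is fresh and flat. No variable of level $b$ acting at $x$ has been used yet. Let $z_0$ be a nearest point of $\Delta_b\Z^d$, so that $\psi_{\Delta_b,z_0}(x)\ge2^{-d}$. Draw the variables $Z_{b,z}$, $z\ne z_0$, that act at $x$, and generate $D+U$ by the squeeze, where
\[
D=\sum_zY_{b,z}\psi_{\delta_b,z}(x),\qquad D_0=h(x)/B,\qquad U=Z_{b,z_0}\psi_{\Delta_b,z_0}(x).
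\]
This gives $G_b(x)$. Since $|D-D_0|\le C\gamma\delta_b^s$, the coin fails with probability at most $C\Lambda^{-s}$. On failure we read the variables in $D$, and $Z_{b,z_0}$ becomes known. On success we read nothing and call $Z_{b,z_0}$ \emph{pending}; it is a known function of the variables in $D$.
\item The node $x$ lies within $w\delta_b$ of an earlier node of type (a). Then $G_b$ has the same value at both nodes.
\item Otherwise, we read the variables $Y_{b,z}$ acting at $x$. Each pending $Z_{b,z}$ acting at $x$ is computed by reading the variables that determine it, and the unused $Z_{b,z}$ acting at $x$ are drawn. This gives $G_b(x)$.
\end{enumerate}
Given everything generated so far, the unread $Y$ and the unused $Z$ are independent with their original laws. By the properties of the squeeze, each operation preserves this statement and generates values with the correct conditional law. The radii, nodes and answers thus have the same joint law as in a run of $A$ on $G$.

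\step3 The number of variables read.

Call a fresh node \emph{unlucky} if it is not flat or if its coin in (a) fails. Flatness of a fresh node $x$ involves only radii $\varrho_{\delta,z}$ with $|x-z|_\infty<2\delta$, and these have not affected earlier answers. It holds unless $|x-z|_\infty/\delta\in[\varrho_{\delta,z}-w,\varrho_{\delta,z}+2w]$ for one of them. The mean number of unlucky nodes at a given level is therefore at most $C(w+\Lambda^{-s})\E N(G)$.

Call $(b,z)$, with $z\in\delta_b\Z^d$, \emph{crowded} if the run contains two nodes within $8\Delta_b$ of $z$ that are more than $w\delta_b$ apart. By Lemma~\ref{lem:count}, at most $C_{w,\Lambda}N(G)$ pairs are crowded, over all levels together.

Suppose that $Y_{b,z}$ is read while treating a node $x$, and that $(b,z)$ is not crowded. Then $z$ is within $\delta_b$ of a node that is within $2\Delta_b$ of $x$, so $|z-x|_\infty\le3\Delta_b$. Hence all nodes within $5\Delta_b$ of $x$ are at most $w\delta_b$ apart. The first of them, say $x'$, is fresh, and $|z-x'|_\infty<2\delta_b$. If $x'$ were flat with a successful coin, the others would fall under (b), and none of them would cause a reading. So $x'$ is unlucky. Each unlucky node accounts for at most $4^d$ points $z$ at its level.

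It follows that the mean number of values of $h$ used by the simulator is at most
\[
\Big(1+\frac C{\gamma B}\big((w+\Lambda^{-s})B+C_{w,\Lambda}\big)\Big)\E N(G).
\]
Since $s<1$, the ratio $w/\gamma=w^{1-s}/(c\e)$ tends to $0$ with $w$. We obtain (iii) by choosing $w$ small, then $\Lambda$ large, then $B$ large.
\end{proof}

\subsection{Construction of an unbiased algorithm}

For the rest of this section fix
\[
a>\liminf_{n\to\infty}n^\alpha\bar e_n(\Hc_0)^2,\qquad V(\lambda):=\min_{m>0}\,(am^{-\alpha}+\lambda m).
\]
Constants $C$ may now depend on $a$ as well.

\begin{prop}[Unbiased algorithm]\label{prop:unb}
For every small $\e>0$ there are $\lambda>0$ and an unbiased algorithm on $\Hc$, with at least one and at most a fixed number of nodes, such that
\[
\Var A(f)+\lambda\,\E N(f)\le(1+C\e)V(\lambda)\qquad\text{for all }f\in\Hc.
\]
\end{prop}

\begin{proof}
Let $m$ be large, depending on $\e$, and set $\lambda:=\alpha am^{-\alpha-1}$. Then $V(\lambda)=am^{-\alpha}+\lambda m$. An extra variance $O(\e m^{-\alpha})$, or $O(\e m)$ extra nodes, contributes $O(\e)V(\lambda)$.

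\step1 Localization.

Extend $f$ to $\R^d$ by composing with the coordinatewise projection on $Q$, which preserves $[f]$. Let $\chi:Q\to[0,1]$ be Lipschitz, with $\chi=0$ within $\e$ of $\partial Q$ and $\chi=1$ beyond distance $2\e$. Choose $\sigma>0$ so small that
\begin{equation}\label{eq:cut}
[u]\le1+\e,\quad|u|\le2\sigma\qquad\Longrightarrow\qquad\frac{\chi u}{1+2\e}\in\Hc_0,\quad[(1-\chi)u]\le2.
\end{equation}
By \eqref{eq:avg} there is a deterministic operator $J$, depending only on $\e$, such that $h:=(f-Jf)/(1+\e)$ satisfies $[h]\le1$ and $|h|\le\sigma$. A number $N_1(\e)$ of values of $f$ determines $Jf$ on $[-1,2]^d$. After that, each value of $h$ there costs one value of $f$.

Let $G$ be given by Proposition~\ref{prop:sim} with $\eta:=\e m^{-\alpha/2}$. We take $m$ so large that $\eta\le\sigma$ and $N_1+2^dB+2\le\e m$. Write
\[
I(f)=I(Jf)+(1+\e)\Big(I\big((1-\chi)h\big)+I\big(\chi(h-\E G)\big)+\E I(\chi G)\Big).
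\]
The term $I(Jf)$ is known. We estimate the other three independently and without bias. For the first, cut $Q$ into about $m$ equal cubes and take one uniform point in each cube on which $\chi\not\equiv1$. By \eqref{eq:cut}, this uses at most $C\e m$ nodes and has variance at most $C\e m^{-\alpha}$. For the second, evaluate the integrand at one uniform point. This uses at most $1+2^dB$ nodes and has variance at most $\eta^2$.

\step2 An estimate of $\E I(\chi G)$ with small bias.

By \eqref{eq:cut}, $g:=\chi G/(1+2\e)$ belongs to $\Hc_0$. Its law depends on $y=h|_\Gamma$, which ranges over the compact set $\mathcal D:=\{h|_\Gamma:[h]\le1,\,|h|\le\sigma\}$. For an algorithm $A$ with bounded output and a bounded number of nodes, set
\[
R_A(y):=\E\big[(A(g)-I(g))^2+\lambda N(g)\big],\qquad\beta_A(y):=\E\big[A(g)-I(g)\big].
\]
These functions are continuous by Proposition~\ref{prop:sim}(ii), and such algorithms can be mixed at random. So \eqref{eq:fan} applies.

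Take algorithms on $\Hc_0$ along a sequence $n\to\infty$ that realizes the lower limit defining $a$, and let $K:=\lceil(n/m)^{1/d}\rceil$. Applied to functions assembled from $k=K^d$ elements of $\Hc_0$, they satisfy the assumption of Lemma~\ref{lem:one} with $v=am^{-\alpha}$ when $n$ is large. Given $(\mu,\varphi)$, apply that lemma to the pair $(g,\varphi(y))$, with $y$ drawn from $\mu$. Stopping the resulting algorithm after sufficiently many nodes changes the expectations arbitrarily little, by dominated convergence. The right-hand side of \eqref{eq:fan} is thus at most $V(\lambda)$. Hence for every $M$ there is $A$ with
\begin{equation}\label{eq:small}
R_A+2M|\beta_A|\le(1+\e)V(\lambda)\qquad\text{on }\mathcal D.
\end{equation}

\step3 Removal of the bias.

Simulate $A(g)$ by Proposition~\ref{prop:sim}(iii). Independently, with probability $1/|\Gamma|$, evaluate $h$ on all of $\Gamma$ and subtract $|\Gamma|\beta_A(h|_\Gamma)$. The result has mean $\E I(g)$. The correction uses one node on average. Its variance is at most $|\Gamma|\max\beta_A^2$, which is less than $\e m^{-\alpha}$ for $M$ large, since $\Gamma$ does not depend on $M$. Finally $|I(g)-\E I(g)|\le2\eta$, so that
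\[
\Var A(g)\le(1+\e)\,\E(A(g)-I(g))^2+C\e m^{-\alpha}.
\]
We multiply by $1+2\e$, add the estimates of Step~1, and conclude by \eqref{eq:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hol}}

The cost of the algorithm of Proposition~\ref{prop:unb} depends on the integrand. It remains to adjust it to a given budget.

\step1 A finite family of algorithms.

Let $A_K$ run that algorithm independently in $k=K^d$ equal subcubes, and set $\lambda_K:=\lambda k^{-\alpha-1}$. Then $V(\lambda_K)=k^{-\alpha}V(\lambda)$. By \eqref{eq:scale}, $A_K$ satisfies the inequality of Proposition~\ref{prop:unb} with $\lambda_K$ in place of $\lambda$. Fix $K_0\ge1/\e$. For $K\ge K_0$, every random mixture of $A_K$ and $A_{K+1}$ is unbiased and satisfies
\begin{equation}\label{eq:mix}
\Var A(f)+\lambda_{K+1}\E N(f)\le(1+C\e)V(\lambda_{K+1}).
\end{equation}
Let $n_0$ bound the number of nodes of $A_{K_0}$, and choose $K_1$ with $K_1^d>n_0$. Then $A_{K_1}$ always uses more than $n_0$ nodes.

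\step2 Choice of the resolution.

Given $n$, cut $Q$ into $\ell=L^d$ equal cubes, where $L$ is the largest integer with $(1+3\e)n_0\ell\le n$. As a pilot, run $A_{K_0},\dots,A_{K_1}$ on $\lceil\sqrt\ell\,\rceil$ independent uniformly chosen cubes. Select $K$ and a mixture of $A_K$ and $A_{K+1}$ whose empirical mean cost is exactly $n_0$. Run this mixture on all $\ell$ cubes with fresh independent seeds. The resulting algorithm is unbiased.

Let $\bar n$ be the expected cost of the selected mixture, averaged over all cubes. By Hoeffding's inequality, $|\bar n-n_0|\le\e n_0$ except with probability $O(e^{-c\sqrt n})$, uniformly in $f$, for some $c>0$ independent of $n$. Average \eqref{eq:mix} over the cubes and use $V(\lambda_{K+1})\le at^{-\alpha}+\lambda_{K+1}t$ with $t=\bar n/(1+C\e)$. By \eqref{eq:scale}, the variance given the pilot is at most
\[
(1+C\e)\,a\,(\ell\bar n)^{-\alpha}.
\]
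As $\bar n\ge1$ always, the mean square error is at most $(1+C\e)an^{-\alpha}$ for large $n$.

\step3 Conclusion.

This algorithm always uses $O(n)$ nodes, and at most $n$ on average for large $n$. By Hoeffding's inequality again, it asks for more than $n$ nodes with probability $O(e^{-c\sqrt n})$. If we stop it in that event and return the first function value, which differs from $I(f)$ by at most $C$, the mean square error increases by $o(n^{-\alpha})$. Since $\e$ and $a$ are arbitrary,
\[
\limsup_{n\to\infty}n^{\alpha/2}\max\big(e_n(\Hc),\bar e_n^{\,\rm unb}(\Hc)\big)\le\liminf_{n\to\infty}n^{\alpha/2}\bar e_n(\Hc_0).
\]
All the limits in the theorem therefore exist and coincide. Finally, \eqref{eq:scale} gives $\bar e_{kn}(\Hc)\le k^{-\alpha/2}\bar e_n^{\,\rm unb}(\Hc)$ for $k=K^d$, and letting $K\to\infty$ completes the proof of \eqref{eq:inf}.\qed

\section{Proof for Sobolev functions}\label{sec:sob}

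Fix $a>\liminf_nn^\alpha\bar e_n(\Sc)^2$. In this section $|\xi|$ is the Euclidean norm, and $\|g\|_{\dot H^s}^2:=\int_{\R^d}|2\pi\xi|^{2s}|\hat g|^2d\xi$.

\subsection{Gaussian integrands}

\begin{lem}\label{lem:gauss}
Let $g$ be a centered Gaussian random element of $H^s(\R^d)\cap C(\R^d)$, supported in a fixed compact subset of an open cube of side $L$. For every $m>0$ there is a linear algorithm, which is a mixture of finitely many deterministic rules, that uses at most $m$ nodes on average and estimates $\int g$ with mean square error at most $aL^{d\alpha}m^{-\alpha}\,\E\|g\|^2_{\dot H^s}$.
\end{lem}

\begin{proof}
By scaling we may assume that the cube is the interior of $Q$, and that $t:=\E\|g\|_{\dot H^s}^2<1$ is so close to $1$ that $at>\liminf_nn^\alpha\bar e_n(\Sc)^2$. Take algorithms on $\Sc$ along a sequence $n\to\infty$ that realizes this lower limit. Let $K:=\lceil((n+1)/m)^{1/d}\rceil$ and
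\[
f:=K^{-s}\sum_jg_j(K\cdot{}-j),
\]
with $K^d$ independent copies $g_j$ of $g$. We have $\|f\|^2\le CK^{-d}\sum_j\|g_j\|_{H^s}^2$; this is clear for integer $s$ and follows in general by interpolation. By independence,
\[
\E\|f\|^2=K^{-d-2s}\sum_{\xi\in\Z^d}\langle\xi\rangle^{2s}\,\E|\hat g(\xi/K)|^2\longrightarrow t.
\]
Indeed these Riemann sums converge for smooth functions, and the preceding bound extends the convergence to $H^s$. Gaussian concentration now shows that $f\in\Sc$ except with probability $O(e^{-cn})$.

Run the algorithm on $f$, clip its output to $[-1,1]$, and stop it with output $0$ if it asks for more than $n^{\alpha+2}$ nodes. On $\Sc$ we have $|I(f)|\le1$, and the stop has probability at most $n^{-\alpha-1}$. For large $n$, the modified algorithm thus uses at most $n+1$ nodes on average, and its mean square error is at most $a'n^{-\alpha}$ for some fixed $a'<at$.

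For a finite set $X$ let $v(X)$ be the variance of $\int g$ given $g|_X$, which is the error of a linear rule with nodes $X$. Under a Gaussian law, the conditional covariance given adaptively chosen values is the same as if the nodes had been fixed in advance (see e.g.\ \cite{TWW}). If $X_j$ denotes the set of nodes used for $g_j$, and $j$ is uniformly random, we deduce that $\E|X_j|\le m$ and $\E v(X_j)\le a'(K^d/n)^\alpha\le atm^{-\alpha}$ for large $n$. By Carath\'eodory's theorem, a mixture of finitely many sets has the same two expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sob}}

Fix a small $\e>0$.

\step1 A control variate.

We use two quadratic forms on periodic functions. For the first, let $\chi\ge0$ be smooth and compactly supported in an open cube of side $1+\e$, with $\sum_{z\in\Z^d}\chi(\cdot+z)=1$, and set $q(f):=\|\chi f\|^2_{\dot H^s}$. For the second, fix $K\ge2$ with $K^d\ge\e^{-4}$. Let $(\chi_i)_{i\le K^d}$ be a smooth non-negative partition of unity on $\T^d$, with $\chi_i$ supported in the interior of a cube $z_i+\ell Q$, where $\ell:=(1+\e)/K$. Set
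\[
q'(f):=\ell^{d-2s}\sum_i\|(\chi_if)(z_i+\ell\,\cdot)\|^2,
\]
each piece being extended periodically from $Q$. Both forms are given by pseudodifferential operators of order $2s$, whose principal symbols are $|2\pi\xi|^{2s}$ times $\sum_z\chi(\cdot+z)^2\le1$ and $\sum_i\chi_i^2\le1$ respectively. By G\aa rding's inequality they are at most $(1+\e)\|f\|^2+C_\e\|f\|_{L^2}^2$.

Let $\Pi f$ be the trigonometric polynomial whose coefficients, for $|\xi|\le R$, are the empirical Fourier coefficients of $f$ at $N_1$ independent uniform points. Then
\[
\E\|f-\Pi f\|^2\le(1+C_R/N_1)\|f\|^2,\qquad\E\|f-\Pi f\|_{L^2}^2\le(R^{-2s}+C_R/N_1)\|f\|^2.
\]
For $R$ and then $N_1$ large, depending only on $\e$, we obtain
\begin{equation}\label{eq:cv}
\max\big(\E q(f-\Pi f),\,\E q'(f-\Pi f)\big)\le(1+2\e)\|f\|^2.
\end{equation}

\step2 For every $m>0$ there is $\nu\in\mathcal R_{m+N_1}$ with $\sup\rho_\nu\le(1+C\e)am^{-\alpha}$.

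Each $\rho_\nu$ is even and tends to $0$ at infinity, and the sub-probability weights $p$ on $\Z^d$ form a weak-$*$ compact convex subset of $\ell^1=c_0^*$. By Fan's theorem it suffices, for each even $p$, to find $\nu$ with $\sum_\xi p(\xi)\rho_\nu(\xi)\le(1+C\e)am^{-\alpha}$.

Let $f$ be the stationary centered Gaussian field with $\E|\hat f(\xi)|^2=p(\xi)\langle\xi\rangle^{-2s}$. It is continuous by Kolmogorov's criterion, and $\E\|f\|^2\le1$. The sum to be bounded is the mean square error of $\int f\,d\nu$ as an estimate of $I(f)$. By \eqref{eq:cv} we can freeze the nodes of $\Pi$ so that the Gaussian function $g:=\chi(f-\Pi f)$ satisfies $\E\|g\|_{\dot H^s}^2\le1+2\e$. Since $I(f)=I(\Pi f)+\int_{\R^d}g$, Lemma~\ref{lem:gauss} with $L=1+\e$ provides $\nu$.

\step3 A fixed number of nodes.

A uniform random translate of $\nu$ is a linear algorithm with mean square error $\sum_\xi\rho_\nu(\xi)\langle\xi\rangle^{2s}|\hat f(\xi)|^2$. In particular
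\begin{equation}\label{eq:low}
\bar e_n(\Sc)^2\le\inf_{\nu\in\mathcal R_n}\sup\rho_\nu.
\end{equation}
For $m$ large, Step~2 gives $\nu\in\mathcal R_m$ with $\sup\rho_\nu\le(1+C\e)am^{-\alpha}$. Condition $\nu$ on having at most $m/\e$ atoms, an event of probability at least $1-\e$. This does not increase the mean number of atoms. Then divide it by its mean total mass, which is $1+O(m^{-\alpha/2})$, and translate it uniformly. We get an unbiased linear algorithm with variance at most $(1+C\e)am^{-\alpha}\|f\|^2$.

Apply it independently to the $K^d$ pieces that appear in $q'(f-\Pi f)$, multiply the sum by $\ell^d$, and add $I(\Pi f)$. This is a linear algorithm. By \eqref{eq:cv}, its mean square error on $\Sc$ is at most
\[
(1+C\e)\,am^{-\alpha}\ell^{d+2s}\le(1+C\e)\,a\,(K^dm)^{-\alpha}.
\]
Given a large $n$, define $m$ by $n=N_1+(1+\e)K^dm$. The number of nodes for each piece has mean at most $m$ and variance at most $m^2/\e$. The total therefore exceeds $n$ with probability at most $\e^{-3}K^{-d}\le\e$. This event depends only on the seed, and conditioning on its complement yields $e_n^{\rm lin}(\Sc)^2\le(1+C\e)an^{-\alpha}$.

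As $\e$ and $a$ are arbitrary, the three limits exist and coincide. Formula \eqref{eq:spec} follows from Step~2 and \eqref{eq:low}.\qed

\section{Proof for functions with bounded derivatives}\label{sec:lip}

For a non-adaptive algorithm the law of the cost does not depend on the input, which makes Proposition~\ref{prop:sim} unnecessary. On the other hand, localization now has to keep track of a polynomial of degree $r$. Fix $a>\liminf_nn^\alpha e_n^{\rm non}(\Wc)^2$, a sequence $n_i\to\infty$ that realizes this lower limit, and a small $\e>0$.

\step1 Estimators with vanishing bias.

For a symmetric $r$-tensor $T$ with $|T|\le1$, let
\[
\Kc_T:=\{g\in W^{r,\infty}(\R^d)\,:\,g=0\text{ outside }Q,\ |T+\nabla^rg|\le1+\e\}.
\]
This set is compact in $C(Q)$. If $\nabla^rp\equiv T$ and $g_j\in\Kc_T$, then $p+K^{-r}\sum_jg_j(K\cdot{}-j)\in(1+\e)\Wc$. Fix $m$ and take $K=\lceil(n_i/m)^{1/d}\rceil$. For large $i$, Lemma~\ref{lem:one} applies with $v=(1+\e)^2am^{-\alpha}$. The resulting random set of nodes $X_i$ satisfies $\E|X_i|\le m$, and it depends neither on $T$ nor on the law of $(g,\varphi)$.

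The output in that lemma may be replaced by its conditional expectation given the nodes and values. It may then be approximated in $L^2$ by a bounded continuous function of them. Such functions form a convex set, and their mean square error and bias are continuous on $\Kc_T$. We apply \eqref{eq:fan} to them and let $M\to\infty$ slowly with $i$. This gives estimators based on $X_i$ with mean square error at most $v+o(1)$ and bias $o(1)$, uniformly on $\Kc_T$, as $i\to\infty$.

\step2 Nearly polynomial functions.

Let $\chi:Q\to[0,1]$ be smooth, with $\chi=0$ near $\partial Q$ and $\chi=1$ beyond distance $\e$. There is $\sigma>0$ with the following property. If $f\in\Wc$, $\nabla^rp\equiv T$, $|T|\le1$ and $\|f-p\|_{C^{r-1}}\le\sigma$, then
\begin{equation}\label{eq:glue}
\chi(f-p)\in\Kc_T,\qquad|\nabla^r((1-\chi)(f-p))|\le3.
\end{equation}
Indeed, $T+\nabla^r(\chi(f-p))$ differs from the convex combination $(1-\chi)T+\chi\nabla^rf$ by at most $C_\e\sigma$. Absorbing a cut-off error into a small dilation of a convex constraint is a standard device for unbounded integral functionals, see e.g.\ \cite{DG}.

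By the Arzel\`a--Ascoli theorem there are a finite set $\Gamma\subset Q$ and $\sigma'>0$ such that the bound on $\|f-p\|_{C^{r-1}}$ follows from $|f-p|<\sigma'$ on $\Gamma$. Call $f$ \emph{good} if the latter holds for some $p$ with $\nabla^rp$ in a fixed, sufficiently fine, finite net of the unit ball. This property, and a measurable choice of $p$, depend only on $f|_\Gamma$.

By compactness again, there are an integer $L\ge2$ and $\sigma''>0$ such that $f\in\Wc$ is good whenever the averages of $\nabla^rf$ on the $L^d$ equal subcubes have variance at most $\sigma''$. Otherwise we would find functions that are not good and converge, modulo polynomials of degree less than $r$, to a polynomial in $\Wc$ of degree at most $r$.

For any $K$ and $f\in\Wc$, the averages of $\nabla^rf$ on the nested partitions of $Q$ into $(KL^j)^d$ cubes, $j\ge0$, form a bounded martingale. Its increments are orthogonal. Hence there is $j_0$, depending only on $\e$, such that the proportion of cubes on which the rescaled function is not good is at most $\e^{\alpha+1}$ on average over $0\le j<j_0$.

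\step3 The algorithm on one cube.

We use the following classical unbiased rule. On each of $k$ equal subcubes, interpolate by a polynomial of degree less than $r$, and estimate the integral of the remainder from one uniform point. For functions with $|\nabla^rf|\le3$, this rule applied to a fraction $\theta$ of the subcubes uses $C\theta k$ nodes and has variance at most $C\theta k^{-\alpha}$.

For $m$ large, evaluate $f\in\Wc$ on $\Gamma\cup X_i$ and at the nodes of two such rules: one with $k\asymp m$ on the subcubes where $\chi\not\equiv1$, and one with $k\asymp\e m$ on all of $Q$. This takes at most $|X_i|+C\e m$ nodes, chosen independently of $f$. If $f$ is good, write
\[
f=p+\chi(f-p)+(1-\chi)(f-p),
\]
and treat the last two terms by Step~1 and by the first rule. By \eqref{eq:glue}, for large $i$ the variance is at most $(1+C\e)am^{-\alpha}$, and the bias tends to $0$ uniformly as $i\to\infty$. If $f$ is not good, use the second rule, which is unbiased with variance at most $C\e^{-\alpha}m^{-\alpha}$.

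\step4 Conclusion.

Fix $m_0$ so large that Step~3 applies to each $m_j:=m_0L^{-dj}$, $j<j_0$. After extracting a subsequence, for each $j$ the law of $|X_i|$ converges in total variation to a law with mean at most $m_j$.

Given $K$, choose $j<j_0$ uniformly, and run the algorithm of Step~3 with $m=m_j$ independently on the $k_j:=(KL^j)^d$ cubes. We take $i$ so large that the bias and the total variation distance to the limit law are both at most $k_j^{-2}$. By \eqref{eq:scale} and Step~2, the mean square error is at most $(1+C\e)a(K^dm_0)^{-\alpha}$ for large $K$. By the weak law of large numbers for the limit law, the number of nodes is at most $(1+C\e)K^dm_0$ with probability tending to $1$. Conditioning the seed on this event gives
\[
\limsup_{n\to\infty}n^\alpha e_n^{\rm non}(\Wc)^2\le(1+C\e)a,
\]
and Theorem~\ref{th:lip} follows.\qed

\appendix
\section{Two multiscale estimates}

\begin{lem}\label{lem:avg}
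If $0<s<1$ and $[h]\le1$, then \eqref{eq:avg} holds with $C=C(d,s)$.
\end{lem}

\begin{proof}
The function $h_b:=\sum_zh(z)\psi_{\delta_b,z}$ satisfies $|h_b-h|\le C\delta_b^s$ and has Lipschitz constant at most $Cw^{-1}\delta_b^{s-1}$. Consider increments between two points at distance $t$. If $\delta_b\le t$, the increment of $h-h_b$ is at most $Ct^s(\delta_b/t)^s$. If $\delta_b>t$, the increment of $h_b$ is at most $Cw^{-1}t^s(t/\delta_b)^{1-s}$. In both cases the increments of $h_b$ and $h-h_b$ are at most
\[
t^s\Big(1+\frac Cw\min\big((\delta_b/t)^s,(t/\delta_b)^{1-s}\big)\Big).
\]
The sum of these minima over $b$ is bounded, and we average over $b$.
\end{proof}

\begin{lem}\label{lem:count}
Let $w,\Lambda,\delta_b,\Delta_b$ be as in the proof of Proposition~\ref{prop:sim}, and let $X\subset\R^d$ be finite. There are at most $C_{w,\Lambda}|X|$ pairs $(b,z)$, $z\in\delta_b\Z^d$, such that two points of $X$ within $8\Delta_b$ of $z$ are more than $w\delta_b$ apart.
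\end{lem}

\begin{proof}
Choose nested sets $X_j\subset X_{j+1}\subset X$, $j\in\Z$, with $X_j$ a maximal $2^{-j}$-separated subset of $X$. For each $b$, let $j(b)$ be the least integer with $2^{-j(b)}\le w\delta_b/2$, and let $i(b)$ be the largest integer with $2^{-i(b)}>17\Delta_b$.

Given a pair as in the statement, approximate its two points by points of $X_{j(b)}$. These are distinct and at most $17\Delta_b$ apart, so one of them is not in $X_{i(b)}$. Hence $z$ lies within $9\Delta_b$ of $X_{j(b)}\setminus X_{i(b)}$. Each point of $X$ belongs to this difference for a number of levels $b$ bounded in terms of $w$ and $\Lambda$. At each of these levels it accounts for at most $(19\Lambda)^d$ points $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bakh59} N.~S. Bakhvalov. On the approximate calculation of multiple integrals. \emph{Vestnik Moskov. Univ.}, 4:3--18, 1959. English translation in \emph{J. Complexity}, 31:502--516, 2015.

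\bibitem{Bakh61} N.~S. Bakhvalov. An estimate of the mean remainder term in quadrature formulae. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 1:64--77, 1961.

\bibitem{Chernaya} E.~V. Chernaya. Asymptotically exact estimation of the error of weighted cubature formulas optimal in some classes of continuous functions. \emph{Ukrainian Math. J.}, 47:1606--1618, 1995.

\bibitem{Devroye} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{DG} M.~Duerinckx and A.~Gloria. Stochastic homogenization of nonconvex unbounded integral functionals with convex growth. \emph{Arch. Ration. Mech. Anal.}, 221:1511--1584, 2016.

\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 39:42--47, 1953.

\bibitem{Gruber} P.~M. Gruber. Optimum quantization and its applications. \emph{Adv. Math.}, 186:456--497, 2004.

\bibitem{Haber} S.~Haber. Stochastic quadrature formulas. \emph{Math. Comp.}, 23:751--764, 1969.

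\bibitem{HL} J.~L. Hodges and E.~L. Lehmann. Some applications of the Cram\'er--Rao inequality. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, pages 13--22, 1951.

\bibitem{JKS} R.~Jain, H.~Klauck, and M.~Santha. Optimal direct sum results for deterministic and randomized decision tree complexity. \emph{Inform. Process. Lett.}, 110:893--897, 2010.

\bibitem{Kunsch} R.~J. Kunsch. Linear Monte Carlo quadrature with optimal confidence intervals. arXiv:2309.09059.

\bibitem{KR} R.~J. Kunsch and D.~Rudolf. Optimal confidence for Monte Carlo integration of smooth functions. arXiv:1809.09890.

\bibitem{LN} J.~R. Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.}, 160:59--95, 2005.

\bibitem{Mathe} P.~Math\'e. The optimal error of Monte Carlo integration. \emph{J. Complexity}, 11:394--415, 1995.

\bibitem{McLeish} D.~McLeish. A general method for debiasing a Monte Carlo estimator. \emph{Monte Carlo Methods Appl.}, 17:301--315, 2011.

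\bibitem{Novak88} E.~Novak. \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}. Lecture Notes in Mathematics 1349. Springer, 1988.

\bibitem{Novak16} E.~Novak. Some results on the complexity of numerical integration. arXiv:1409.6714.

\bibitem{Pinsker} M.~S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. \emph{Problems Inform. Transmission}, 16:120--133, 1980.

\bibitem{TWW} J.~F. Traub, G.~W. Wasilkowski, and H.~Wo\'zniakowski. \emph{Information-Based Complexity}. Academic Press, 1988.

\bibitem{Ullrich} M.~Ullrich. A Monte Carlo method for integration of multivariate smooth functions. \emph{SIAM J. Numer. Anal.}, 55:1188--1200, 2017.

\end{thebibliography}

\end{document}
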